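\documentclass[a4paper,11pt]{article}
\usepackage[textheight=23cm,textwidth=16cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mt}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\inv}{^{\mathrm{inv}}}
\newcommand{\var}[1]{\|#1\|_{\mathrm{var}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
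\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{Necessary and sufficient conditions for exponential mixing of \textsc{sde}s driven by a degenerate L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise exponential mixing in the total-variation norm for dissipative stochastic differential equations with a degenerate additive L\'evy noise that has full support and a finite moment of some positive order. Mixing holds if and only if the control system is approximately controllable to a point, is solidly controllable from that point, and one linear projection of the noise, determined by the control system, is non-singular. The last condition is void when the drift is real-analytic or the system is approximately controllable to every point. In these cases, a compound Poisson noise with finitely many jump sizes can suffice. As a consequence, we identify exactly the L\'evy processes for which the mixing theorem of Nersesyan and Raqu\'epas, proved for jumps with finite variance and a positive continuous density, remains true.
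\begin{description}
\item[Key words:] stochastic differential equations, L\'evy noise, exponential mixing, controllability, singular jump distributions
\item[MSC2020:] 60H10, 60G51, 37A25, 93B05
\end{description}
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of the stochastic differential equation (\textsc{sde})
\begin{equation}\label{sde}
\mathrm{d}X_t=f(X_t)\dd t+B\dd Y_t,
\end{equation}
where $f:\R^d\to\R^d$ is of class $C^\infty$, the linear map $B:\R^n\to\R^d$ has any rank, and $Y$ is a L\'evy process in $\R^n$ with Gaussian covariance $Q$ and L\'evy measure $\nu$. Nersesyan and Raqu\'epas~\cite{NR} proved that dissipativity and two controllability properties imply exponential mixing when $Y$ is a compound Poisson process whose jumps have finite variance and a positive continuous density. Our aim is to find out exactly what is needed, both from the system and from the noise.

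A \emph{control} is a piecewise continuous function $\zeta:[0,T]\to\R^n$. We write $S_T(x,\zeta)$ for the value at time $T$ of the solution of
\[
\dot y_t=f(y_t)+B\zeta_t,\qquad y_0=x.
\]
The conditions on the system are the following.
\begin{itemize}
\item[(C1)] \emph{Dissipativity}: for some $\alpha,\beta>0$ and some scalar product on $\R^d$, we have $\ip{f(y)}{y}\le-\alpha|y|^2+\beta$ for all $y$.
\item[(C2)] \emph{Approximate controllability to $\hat x$}: for every $x\in\R^d$ and $\epsilon>0$, some time $T>0$ and some control $\zeta$ satisfy $|S_T(x,\zeta)-\hat x|<\epsilon$.
\item[(C3)] \emph{Solid controllability from $\hat x$}: there are $\epsilon_0,T_0>0$, a compact set $\KK\subset C([0,T_0];\R^n)$ and a non-degenerate ball $G\subset\R^d$ such that $\Phi(\KK)\supset G$ whenever $\Phi:\KK\to\R^d$ is continuous and $\sup_{\KK}|\Phi-S_{T_0}(\hat x,\cdot\,)|\le\epsilon_0$.
\end{itemize}
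These are the hypotheses of~\cite{NR}, except that there the time in (C2) must be the same for all $x$ in a given ball. Under (C1) and (C3), this uniformity is automatic (Lemma~\ref{l:exact}). Our standing assumptions on the noise are:
\begin{itemize}
\item[(N1)] $\E|Y_1|^p<\infty$ for some $p>0$;
\item[(N2)] the law of $Y_1$ has support $\R^n$.
\end{itemize}
By Lemma~\ref{l:supp}, (N2) fails exactly when some process $\ip{l}{Y_t}-ct$ with $l\ne0$ is non-decreasing or integer-valued. For a compound Poisson process, (N2) thus says that the jump law is carried neither by a half-space $\{\ip lu\ge0\}$ nor by a set $\{\ip lu\in\Z\}$.

The last condition links the noise to the system. Consider the directions in which the endpoint can be moved by a variation of the control that has zero mean:
\begin{equation}\label{K}
K:=\Big\{u\in\R^n: Bu=D_\zeta S_T(\hat x,\zeta)\xi\ \text{ for some $T$ and controls $\zeta,\xi$ with }\int_0^T\xi_s\dd s=0\Big\}.
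\end{equation}
We shall see that, under (C1)--(C3), this is a linear subspace which does not depend on $\hat x$. Let $\Pi$ be the orthogonal projection onto $K^\perp$.
\begin{itemize}
\item[(N3)] For some $t>0$, the law of $\Pi Y_t$ is non-singular, that is, it is not carried by a Lebesgue-null subset of $K^\perp$. If $K=\R^n$, this condition is void.
\end{itemize}
Let $P_t(x,\cdot\,)$ be the transition function of~\eqref{sde} and $\mathfrak P_t^*$ the semigroup that it defines on measures.

\begin{mt}
Under Conditions \textup{(C1)}, \textup{(N1)} and \textup{(N2)}, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] There is a probability measure $\mu\inv$ with $\var{P_t(x,\cdot\,)-\mu\inv}\to0$ as $t\to\infty$ for every $x\in\R^d$.
\item[\textup{(b)}] There is a unique invariant probability measure $\mu\inv$ and, for each $p\in(0,1]$ with $\E|Y_1|^p<\infty$, there are $C,c>0$ such that
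\begin{equation}\label{mix}
\var{\mathfrak P_t^*\mu-\mu\inv}\le C\e^{-ct}\Big(1+\int_{\R^d}|x|^p\,\mu(\mathrm{d}x)\Big)
\end{equation}
for all $t\ge0$ and all probability measures $\mu$.
\item[\textup{(c)}] Conditions \textup{(C2)} and \textup{(C3)} hold at some point $\hat x$, and \textup{(N3)} holds.
\end{itemize}
Moreover, suppose that \textup{(C2)} and \textup{(C3)} hold at some point, and that either $f$ is real-analytic or \textup{(C2)} holds at every point. Then $K=\R^n$, so that \textup{(b)} holds with no further assumption on the noise.
\end{mt}

The assumptions on the noise cannot be weakened. Say that $Y$ is \emph{mixing for a class} of systems $(f,B)$ if, for every system of the class that satisfies (C1)--(C3), in any dimension $d$, there is an invariant measure to which $P_t(x,\cdot\,)$ converges exponentially fast in total variation for every~$x$.

\begin{theorem}\label{t:sharp}
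Let $Y$ be any L\'evy process in $\R^n$.
\begin{itemize}
\item[\textup{(i)}] It is mixing for the class of real-analytic systems if and only if \textup{(N1)} and \textup{(N2)} hold. The same is true for the class of smooth systems that are approximately controllable to every point.
\item[\textup{(ii)}] It is mixing for the class of all smooth systems if and only if \textup{(N1)} and \textup{(N2)} hold and the law of $Y_t$ is non-singular for some $t>0$.
\end{itemize}
\end{theorem}

For example, if $n=1$ and $f$ is analytic, Poissonian jumps of the two sizes $1$ and $-\sqrt2$ give exponential mixing under (C1)--(C3), however large $d$ is. For smooth $f$, this can fail. A \emph{particular} system may still mix when (N1) or (N2) fails; we do not classify such cases.

\medskip

Solid controllability is due to Agrachev and Sarychev~\cite{AS05}. Its use in total-variation mixing goes back to Shirikyan~\cite{Sh17}, and was continued in~\cite{Ra19,NR,MNR24,MNR26}. In these works, the noise is either decomposable or compound Poisson, and in both cases it is assumed to have densities in the directions that one varies. For L\'evy noises, exponential mixing has also been obtained from bracket conditions together with non-degeneracy of the small jumps; see~\cite{PZ17}.

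It is known that the jump \emph{times} can regularise a singular noise. This was shown by Nourdin and Simon~\cite{NS06} in dimension one, and by Simon~\cite{Si11} for linear systems; a similar mechanism underlies the theory of randomly switched vector fields~\cite{BH12,BLMZ}. The closest result to ours in this direction is that of Kulik~\cite{Ku09}, for pure-jump noises and drifts of linear growth. He derives exponential mixing from a Lyapunov condition, an irreducibility condition, and the assumption that the derivatives of the solution with respect to the jump times span $\R^d$ with positive probability. In dimension one, this covers every non-zero L\'evy measure satisfying (N1). Here, the non-degeneracy is deduced from controllability and not assumed. We also treat the case where the jump times do not span $\R^d$, and we prove the converse.

\medskip

The proof rests on a splitting of the directions. Shifting jumps in time does not change $Y_T$, and we show that it produces all the directions that variations of the control with zero mean can produce. These have a maximal dimension $k$. Near a path where the maximum is attained, a constant-rank argument gives
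\[
X_T=\Gamma(z)+B\Pi Y_T,\qquad z\in\R^k,\quad \dim K^\perp=d-k,
\]
with a smooth map $\Gamma$. The variable $z$ is regularised by the jump times or by the Gaussian part, while the remaining directions see the noise only through $\Pi Y_T$. This explains why (N3) is both sufficient and necessary. To prove $K=\R^n$, we use the zeros of the fields $f+Bu$, which exist by dissipativity. Equilibria were used in a related way, to pass from the weak to the strong bracket condition for switched systems, by Li, Liu and Cui~\cite{LLC} and by Bena\"im, Hurth and Strickler~\cite{BHS}, building on~\cite{SJ72}.

\subsubsection*{Notation}
We write $B(x,r)$ for a closed ball, $\Leb$ for the Lebesgue measure on a Euclidean space (the unit mass on $\{0\}$), and $\var{\mu-\mu'}=\sup_A|\mu(A)-\mu'(A)|$. For a subspace $E\subset\R^n$, the orthogonal projection onto $E^\perp$ is $\Pi_E$, so that $\Pi=\Pi_K$. For processes on $[0,T]$, the relation $Y'\ll Y$ means that the law of $Y'$ is absolutely continuous with respect to that of $Y$. Finally,
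\[
\UU:=\supp\nu\cup\Ran Q.
\]

\section{Preliminaries and structure of the control system}\label{s:prelim}

Condition (C1) is assumed throughout this section and the next.

\begin{lemma}\label{l:lyap}
Let $p\in(0,1]$ satisfy $\E|Y_1|^p<\infty$ and set $V(x)=(1+|x|^2)^{p/2}$. Then the solutions of~\eqref{sde} are almost surely global, and for some $C_0>0$,
\begin{equation}\label{lyap}
\E_xV(X_t)\le\e^{-\alpha pt}V(x)+C_0,\qquad x\in\R^d,\ t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The first two derivatives of $V$ are bounded, $|V(x+y)-V(x)|\le|y|^p$, and $\int_{|u|>1}|u|^p\nu(\mathrm{d}u)$ is finite by~\cite[Thm.~25.3]{Sato}. Hence the generator of $BY$ maps $V$ to a bounded function. By (C1), $\ip{\nabla V}{f}\le-\alpha pV+p(\alpha+\beta)$. It\^o's formula for $\e^{\alpha pt}V(X_t)$, stopped at the exit time from a large ball, excludes explosion, and Fatou's lemma then gives~\eqref{lyap}.
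\end{proof}

\subsection{The solution as a function of the driving path}

Let $\DD_T$ be the space of c\`adl\`ag paths $w:[0,T]\to\R^n$ with $w_0=0$. We need a norm on $\DD_T$ in which a time shift of a jump is small, but which controls the growth of $f$. Set
\[
m(r)=1+\sup_{|y|\le(1+\|B\|)r}\big(\|Df(y)\|+\|D^2f(y)\|\big),\qquad\Psi(r)=\int_0^{2r}m(s)\dd s.
\]
The function $\Psi$ is convex and $\Psi(r)\ge rm(r)$. We equip $\DD_T$ with the Orlicz-type norm
\[
|w|_*=|w_T|+\inf\Big\{a>0:\int_0^T\Psi(|w_s|/a)\dd s\le1\Big\}.
\]
A uniformly bounded sequence that converges in measure and at the time $T$ converges in this norm. Hence $\DD_T$ is separable, smooth paths are dense, and so are step paths with jumps in $(0,T)$. The restriction of $Y$ to $[0,T]$, still denoted $Y$, is a Borel random variable in $\DD_T$.

A pair $\gamma=(x,w)\in\R^d\times\DD_T$ is a \emph{trajectory} if the equation
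\[
X_t=x+\int_0^tf(X_s)\dd s+Bw_t
\]
has a solution $X_t=X_t(x,w)$ on $[0,T]$. This is an ordinary differential equation for $\bar X=X-Bw$. The trajectory is \emph{controlled} if $w=\int_0^\cdot\zeta_s\dd s$ for a control $\zeta$; by (C1), every such pair is a trajectory. Let
\[
\partial_tJ_{s,t}=Df(X_t)J_{s,t},\quad J_{s,s}=I,\qquad A_s=J_{s,T}Df(X_s)B.
\]
The map $X_T$ is smooth when $(x,w)$ varies in a finite-dimensional affine space, and
\begin{equation}\label{deriv}
D_xX_T=J_{0,T},\qquad D_wX_T\,h=\int_0^TA_sh_s\dd s+Bh_T.
\end{equation}
Let $\RR(\gamma)\subset\R^d$ be the span of the ranges of $A_s$, $0\le s<T$. By right-continuity, it is the set of integrals $\int_0^TA_sh_s\dd s$, with $h$ ranging either over bounded measurable functions or over $C_c^\infty((0,T);\R^n)$. In particular, $u$ belongs to the set~\eqref{K} if and only if $Bu\in\RR(\gamma)$ for some controlled trajectory $\gamma$ starting at $\hat x$. For a subspace $E\subset\R^n$, set
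\[
W_E(x,w)=X_T(x,w)-B\Pi_Ew_T,\qquad\RR_E(\gamma)=\RR(\gamma)+BE,\qquad r_E(\gamma)=\dim\RR_E(\gamma).
\]
By~\eqref{deriv}, the range of $D_wW_E$ is $\RR_E$. We write $r_0=\dim\RR$.

\begin{lemma}\label{l:cont}
The trajectories form an open subset of $\R^d\times\DD_T$, on which $\bar X\in C([0,T])$, $X_T\in\R^d$ and $A\in L^1(0,T)$ depend continuously on $(x,w)$. In particular, each $r_E$ is lower semicontinuous.
\end{lemma}

\begin{proof}
Let $(x^0,w^0)$ be a trajectory with solution $X^0$. Set $R=1+\sup_t|X^0_t|$ and $e_s=|w_s-w^0_s|$, and suppose that $\Delta=|x-x^0|+|w-w^0|_*\le1$. By convexity of $\Psi$, we have $\int_0^Te_sm(e_s)\dd s\le\Delta$, and thus $\int_0^Tm(e_s)\dd s\le Tm(1)+1$. As long as $|\bar X_s-\bar X^0_s|\le1$, both $X_s$ and $X^0_s$ have norm at most $(1+\|B\|)\max(R,e_s)$. Therefore,
\[
|f(X_s)-f(X^0_s)|+\|Df(X_s)-Df(X^0_s)\|\le2m(R)m(e_s)\big(|\bar X_s-\bar X^0_s|+\|B\|e_s\big).
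\]
For small $\Delta$, Gronwall's inequality shows that the solution exists on $[0,T]$ and $\sup|\bar X-\bar X^0|\le C\Delta$. The same bound then holds for the $L^1$ norm of $Df(X)-Df(X^0)$, and hence for $\sup_s\|J_{s,T}-J^0_{s,T}\|$ and the $L^1$ norm of $A-A^0$.
\end{proof}

If $\gamma'$ starts at the endpoint of $\gamma$, we write $\gamma\gamma'$ for the concatenation.

\begin{lemma}\label{l:concat}
Let $y$ and $y'$ be the endpoints of $\gamma$ and $\gamma'$.
\begin{itemize}
\item[\textup{(i)}] We have $\RR(\gamma\gamma')\supset\RR(\gamma')$ and $r_E(\gamma\gamma')\ge\max\{r_E(\gamma),r_E(\gamma')\}$.
\item[\textup{(ii)}] If $\gamma'$ is controlled and $\tau f(y)+Bu\in\RR(\gamma)$ for some $(\tau,u)\in\R\times\R^n$, then $\tau f(y')+Bu\in\RR(\gamma\gamma')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J=J_{0,T}$ be the invertible matrix associated with $\gamma'$. Then $\RR(\gamma\gamma')=J\RR(\gamma)+\RR(\gamma')$. Along $\gamma'$, we have $\partial_s(J_{s,T}Bu)=-A_su$, so $JBu-Bu\in\RR(\gamma')$. It follows that $\RR_E(\gamma\gamma')$ contains $J\RR_E(\gamma)$ and $\RR_E(\gamma')$, which gives (i). If $\gamma'$ has control $\zeta$, then $\partial_s(J_{s,T}f(X_s))=A_s\zeta_s$, so $Jf(y)-f(y')\in\RR(\gamma')$. This gives (ii).
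\end{proof}

The next lemma is a version of the constant-rank theorem.

\begin{lemma}\label{l:rank}
Let $U\subset\R^d$ be any set. Suppose that $r_E\le k$ for all trajectories in $U\times\DD_T$, with equality at one of them, $(x^0,w^0)$. Let $\pi$ be the orthogonal projection onto $\RR^0=\RR_E(x^0,w^0)$ and let $z^0=\pi W_E(x^0,w^0)$. Then there are a smooth map $\Gamma$ from a neighbourhood of $(x^0,z^0)$ in $\R^d\times\RR^0$ to $\R^d$ and an open neighbourhood $\NN$ of $(x^0,w^0)$ such that
\begin{equation}\label{rank}
X_T(x,w)=\Gamma\big(x,\pi W_E(x,w)\big)+B\Pi_Ew_T\qquad\text{for }(x,w)\in\NN\text{ with }x\in U.
\end{equation}
Moreover, $D_z\Gamma(x^0,z^0)$ is the inclusion of $\RR^0$ in $\R^d$.
\end{lemma}

\begin{proof}
Write $W=W_E$ and choose a linear map $H:\RR^0\to\DD_T$ with $D_wW(x^0,w^0)Ha=a$. By Lemma~\ref{l:cont}, there are $\rho>0$ and a product $\NN$ of open balls centred at $(x^0,w^0)$ such that, for $(x,w)\in\NN$ and $|a|\le\rho$, the pair $(x,w+Ha)$ is a trajectory and
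\begin{equation}\label{contr}
\|\pi D_wW(x,w+Ha)H-I\|\le\tfrac12,\qquad|\pi W(x,w)-z^0|<\tfrac14\rho.
\end{equation}
For $|z-z^0|<\rho/4$, the contraction principle gives a unique $a=a(x,w,z)$ with $|a|<\rho$ and $\pi W(x,w+Ha)=z$. It is smooth along finite-dimensional affine spaces. Set
\[
\tilde\Gamma(x,w,z)=W\big(x,w+Ha(x,w,z)\big),\qquad\Gamma(x,z)=\tilde\Gamma(x,w^0,z).
\]
Let $x\in U$. Since $\pi\tilde\Gamma=z$, every directional derivative of $\tilde\Gamma$ in $w$ lies in $\RR_E(x,w+Ha)\cap\ker\pi$. By~\eqref{contr}, $\pi$ maps $\RR_E(x,w+Ha)$ onto $\RR^0$. The first space has dimension at most $k$, so the intersection is trivial. Hence $\tilde\Gamma(x,\cdot\,,z)$ is constant on the segment from $w^0$ to $w$. Taking $z=\pi W(x,w)$, for which $a=0$, gives~\eqref{rank}. The last claim follows from $D_za(x^0,w^0,z^0)=I$.
\end{proof}

\subsection{Consequences of controllability}

The first part of the next lemma is essentially known; compare~\cite{Sh17} and~\cite[Lemma~2.3]{NR}.

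\begin{lemma}\label{l:exact}
\begin{itemize}
\item[\textup{(i)}] Condition \textup{(C3)} holds if and only if $r_{\R^n}=d$ for some trajectory starting at $\hat x$. This trajectory may be taken controlled.
\item[\textup{(ii)}] Assume \textup{(C2)} and \textup{(C3)}, and let $y\in G$ and $R>0$. For every sufficiently large $T$, each point of $B(0,R)$ can be steered exactly to $y$ in time $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Assume (C3). Piecewise linear interpolation on a fine mesh moves the elements of $\KK$ uniformly little. Hence the restriction of $S_{T_0}(\hat x,\cdot\,)$ to a finite-dimensional space of controls covers $G$. By Sard's theorem, it has a point where the derivative is onto, and $r_{\R^n}=d$ there by~\eqref{deriv}.

Conversely, let $r_{\R^n}(\hat x,w)=d$. By Lemma~\ref{l:cont}, we may take $w$ smooth. Choose smooth paths $h_1,\dots,h_d$ whose images under $D_wX_T$ form a basis. Then $a\mapsto S_T(\hat x,\dot w+\sum a_i\dot h_i)$ is a diffeomorphism near $0$, and Lemma~\ref{l:cover} gives (C3).

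(ii) There is an open set $U\ni\hat x$ such that $\sup_\KK|S_{T_0}(x,\cdot\,)-S_{T_0}(\hat x,\cdot\,)|\le\epsilon_0$ for $x\in U$. By (C3), each point of $U$ can be steered to $y$ in time $T_0$. By (C2), some controlled trajectory from $y$ enters $U$, and so it is in $U$ during an interval of time. The set of durations of controlled loops at $y$ therefore contains an interval. Being closed under addition, it contains a half-line. Finally, (C2) and compactness give finitely many controls such that each point of $B(0,R)$ is steered into $U$ by one of them. We then go to $y$ and spend the remaining time on a loop.
\end{proof}

\begin{proposition}\label{p:K}
Assume \textup{(C2)} and \textup{(C3)}, and let $x_*$ be the centre of $G$. There is an integer $k$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] Some controlled trajectory $\gamma_*$ starting at $x_*$ has $r_0(\gamma_*)=k$ and $r_{\R^n}(\gamma_*)=d$.
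\item[\textup{(ii)}] The set $K$ is a subspace, it does not depend on $\hat x$, and $\dim K^\perp=d-k$.
\item[\textup{(iii)}] Every trajectory starting in $G\cup\{\hat x\}$ has $r_K\le k$.
\item[\textup{(iv)}] If $f$ is real-analytic, or if \textup{(C2)} holds at every point, then $K=\R^n$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $O$ be the set of points to which every point can be steered exactly. It contains $G$ by Lemma~\ref{l:exact}, and controlled trajectories cannot leave it. Hence its closure $\overline O$ contains every point at which (C2) holds. Let $k$ be the maximum of $r_0$ over all controlled trajectories starting in $O$.

\step{Step 1: The trajectory $\gamma_*$.}
Steer $x_*$ to the starting point of a maximising trajectory and follow that trajectory. Then go close to $\hat x$ and apply the control from Lemma~\ref{l:exact}(i). Lemmas~\ref{l:cont} and~\ref{l:concat} show that the resulting trajectory $\gamma_*$ satisfies (i). Let $y_*$ be its endpoint and set
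\[
K_*=\{u\in\R^n:Bu\in\RR(\gamma_*)\}.
\]
This is the kernel of the surjection $\R^n\to\R^d/\RR(\gamma_*)$ induced by $B$, so it has codimension $d-k$.

\step{Step 2: An upper bound.}
Let $\gamma$ be controlled and start in $O$, and let $\gamma'$ join $y_*$ to the starting point of $\gamma$. By Lemma~\ref{l:concat}, we have $BK_*\subset\RR(\gamma_*\gamma'\gamma)$, and so
\[
r_{K_*}(\gamma)\le r_{K_*}(\gamma_*\gamma'\gamma)=r_0(\gamma_*\gamma'\gamma)\le k.
\]
By lower semicontinuity and density, $r_{K_*}\le k$ for all trajectories starting in $\overline O$.

\step{Step 3: Identification of $K$.}
Call $x$ \emph{good} if $r_0\le k$ for all controlled trajectories starting at $x$. Points of $\overline O$ are good. We claim that, for a controlled trajectory $\gamma$ from a good point to a point $y$,
\begin{equation}\label{transport}
\tau f(y)+Bu\in\RR(\gamma)\quad\Longrightarrow\quad\tau f(y_*)+Bu\in\RR(\gamma_*).
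\end{equation}
Indeed, let $\gamma'$ join $y$ to $x_*$. The space $\RR(\gamma\gamma'\gamma_*)$ contains $\RR(\gamma_*)$ and has dimension at most $k$, so the two are equal. Now apply Lemma~\ref{l:concat}(ii).

With $\tau=0$, \eqref{transport} gives $K\subset K_*$. Steering $\hat x$ to $x_*$ and following $\gamma_*$ gives $K_*\subset K$. This argument applies, with the same $K_*$, to every $\hat x\in\overline O$. We have proved (ii) and (iii).

\step{Step 4: Equilibria.}
Under either hypothesis of (iv), every point is good. If (C2) holds everywhere, this is because $\overline O=\R^d$. If $f$ is analytic, fix a control and smooth paths $h_0,\dots,h_k$. The exterior product of the $k+1$ vectors $\int_0^TA_sh_{i,s}\dd s$ is an analytic function of the starting point. It vanishes on $G$, and therefore on $\R^d$.

Let $u\in\R^n$. By (C1), the field $f+Bu$ points inwards on a large sphere, so it has a zero $x_u$ by Brouwer's theorem. Apply~\eqref{transport} to the trajectory that stays at $x_u$ under the constant control $u$. We get $f(y_*)+Bu\in\RR(\gamma_*)$. Subtracting the same relation for $u=0$ gives $u\in K$.
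\end{proof}

\section{Squeezing estimate and exponential mixing}\label{s:mix}

In this section, Conditions (C1), (N1) and (N2) are in force. The facts about L\'evy processes that we use are proved in Appendix~\ref{a:levy}.

\subsection{A local squeezing estimate}

\begin{proposition}\label{p:squeeze}
Assume \textup{(C2)}, \textup{(C3)} and \textup{(N3)}. There are $T>0$, $\epsilon_*>0$ and an open set $U_*\ni x_*$ such that
\[
\var{P_T(x,\cdot\,)-P_T(x',\cdot\,)}\le1-\epsilon_*\qquad\text{for all }x,x'\in U_*.
\]
\end{proposition}

\begin{proof}
Let $\Pi Y_{t_0}$ be non-singular. Prolong $\gamma_*$ with the zero control to a trajectory $(x_*,w^0)$ of duration $T\ge3t_0$, with solution $X^0$. Below, $J_{s,T}$ and $A_s$ refer to this trajectory. By Lemma~\ref{l:concat} and Proposition~\ref{p:K}, the space $\RR^0=\RR(x_*,w^0)$ has dimension $k$ and contains $BK$, and
\begin{equation}\label{iso}
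\RR^0\times K^\perp\to\R^d,\quad(z,y)\mapsto z+By\qquad\text{is an isomorphism.}
\end{equation}
Apply Lemma~\ref{l:rank} with $E=K$ and $U=G$ to obtain $\pi$, $z^0$, $\Gamma$ and $\NN$, and write $W=W_K$. By Lemma~\ref{l:cont}, we may assume that $\bar X$ is uniformly bounded on $\NN$.

\step{Step 1: Choice of the jumps.}
For $s\in(0,T)$, $v\in\R^n$ and $u\in\UU$, set
\[
a(s,v,u)=J_{s,T}\big(f(X^0_s+Bv)-f(X^0_s+Bv+Bu)\big).
\]
We claim that the vectors $\pi a(s,v,u)$ span $\RR^0$. Let $\xi\in\RR^0$ be orthogonal to all of them. For each $s$, the function $v\mapsto\ip{\xi}{J_{s,T}f(X^0_s+Bv)}$ has every $u\in\UU$ as a period. Since $\UU$ generates a dense subgroup of $\R^n$ (Lemma~\ref{l:supp}), this function is constant. Differentiating at $v=0$ shows that $\xi$ is orthogonal to the range of $A_s$ for each $s$, so $\xi=0$.

Choose $a_i=a(s_i,v_i,u_i)$, $i=1,\dots,k$, such that the $\pi a_i$ form a basis of $\RR^0$. By continuity in $s$, we may take the $s_i$ distinct.

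\step{Step 2: Needle variations.}
For small $\delta>0$ and $\theta\in[0,1]^k$, let
\[
w^\theta=w^0+g^\theta,\qquad g^\theta=\sum_{i=1}^k\big(v_i\one_{[s_i,s_i+\delta)}+u_i\one_{[s_i+\delta\theta_i,s_i+\delta)}\big).
\]
Here the superscript $\theta$ is always a point of the cube, and $w^0$ keeps its meaning as the reference path. Then $g^\theta_T=0$, and $|g^\theta|_*\to0$ uniformly in $\theta$ as $\delta\to0$. The difference $D=\bar X(x_*,w^\theta)-\bar X^0$ is $O(\delta)$ by Gronwall's inequality, and
\[
\dot D=Df(X^0)D+f(X^0+Bg^\theta)-f(X^0)+\text{error}.
\]
The error is $O(\delta)$ on the $k$ intervals $[s_i,s_i+\delta)$ and $O(\delta^2)$ elsewhere. Variation of constants gives, uniformly in $\theta$,
\begin{equation}\label{needle}
\pi W(x_*,w^\theta)=\Phi_0(\theta)+o(\delta),\qquad\Phi_0(\theta):=z^0+\delta\Big(\pi a_0+\sum_{i=1}^k\theta_i\pi a_i\Big),
\end{equation}
where $a_0=\sum_iJ_{s_i,T}\big(f(X^0_{s_i}+Bv_i+Bu_i)-f(X^0_{s_i})\big)$.

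The affine map $\Phi_0$ is injective. Its image contains a ball $B(z_\delta,3\rho\delta)\subset\RR^0$, with $\rho>0$ independent of $\delta$ and $z_\delta\to z^0$. Let $Z=B(z_\delta,\rho\delta)$. We now fix $\delta$ so small that:
\begin{itemize}
\item all the pairs $(x_*,w^\theta)$ lie in $\NN$, and the remainder in~\eqref{needle} is at most $\rho\delta$;
\item $\{x_*\}\times Z$ lies in the domain of $\Gamma$, and the map $(z,y)\mapsto\Gamma(x_*,z)+By$ has an invertible derivative on $Z\times K^\perp$.
\end{itemize}
The second requirement can be met by~\eqref{iso} and the last claim of Lemma~\ref{l:rank}.

\step{Step 3: Realisation by the noise.}
Write $w^\theta=\bar w+\sum_iu_i\one_{[s_i+\delta\theta_i,T]}$, where $\bar w\in\DD_T$ does not depend on $\theta$. For small $\epsilon>0$, let $Y'$ be the process given by Lemma~\ref{l:Yprime} for $\bar w$ and $\epsilon$. Let $\kappa_i$ be $\epsilon$-kicks of size $u_i$, as defined in Appendix~\ref{a:levy}, with $Y',\kappa_1,\dots,\kappa_k$ independent. Set
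\[
\tilde Y^\theta_t=Y'_t+\sum_{i=1}^k\kappa_i(t-s_i-\delta\theta_i).
\]
As $\epsilon\to0$, we have $|\tilde Y^\theta-w^\theta|_*\to0$, uniformly in $\theta$ and in the realisation of $(Y',\kappa)$. The paths $w^\theta$ form a compact subset of $\DD_T$. By Lemma~\ref{l:cont}, we can therefore fix $\epsilon$ and an open set $U_*$ with $x_*\in U_*\subset G$ such that, for all $x\in U_*$ and all $\theta$,
\[
(x,\tilde Y^\theta)\in\NN,\qquad|\Phi(\theta)-\Phi_0(\theta)|\le2\rho\delta,\qquad\text{where }\Phi(\theta):=\pi W(x,\tilde Y^\theta).
\]
We also require $s_i+\delta+\epsilon<T$ for all $i$, so that $\tilde Y_T:=\tilde Y^\theta_T$ does not depend on $\theta$.

The paths $\tilde Y^\theta$ are bounded by a deterministic constant, and hence so are the corresponding solutions. The map $\theta\mapsto\tilde Y^\theta$ is Lipschitz into $L^1(0,T)$ with a deterministic constant. By Gronwall's inequality, $\Phi$ is $L$-Lipschitz for a constant $L$ that depends neither on $x$ nor on $(Y',\kappa)$.

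Now let $\theta$ be uniform on $[0,1]^k$ and independent of $(Y',\kappa)$. By Lemma~\ref{l:cover}, the conditional law of $\Phi(\theta)$ given $(Y',\kappa)$ dominates $L^{-k}\Leb|_Z$. The variable $\Pi\tilde Y_T$ is a function of $(Y',\kappa)$. It has a continuous density by Lemma~\ref{l:Yprime}, and this density has a positive lower bound on some ball $Z'\subset K^\perp$. So the law of $(\Phi(\theta),\Pi\tilde Y_T)$ dominates $c_1\Leb|_{Z\times Z'}$, with $c_1>0$ independent of $x\in U_*$. By~\eqref{rank},
\[
X_T(x,\tilde Y^\theta)=\Gamma(x,\Phi(\theta))+B\Pi\tilde Y_T.
\]
The map $(z,y)\mapsto\Gamma(x,z)+By$ is smooth, and it is a local diffeomorphism for $x=x_*$. We apply Lemma~\ref{l:cover} to it on a small ball inside $Z\times Z'$. After shrinking $U_*$, we obtain a measure $\sigma$ on $\R^d$, of mass $c_2>0$, such that
\begin{equation}\label{minor}
\IP\{X_T(x,\tilde Y^\theta)\in A\}\ge\sigma(A)\qquad\text{for all $x\in U_*$ and all Borel sets $A$.}
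\end{equation}

\step{Step 4: Return to the original noise.}
By Lemma~\ref{l:kick}, applied $k$ times, $\tilde Y^\theta\ll Y$. Let $\varphi$ be the density, and choose $N\ge1$ with $\E(\varphi(Y)-N)^+\le c_2/4$. Then~\eqref{minor} gives $NP_T(x,A)\ge\sigma(A)-c_2/4$ for $x\in U_*$. Consequently, for $x,x'\in U_*$,
\[
P_T(x,A)-P_T(x',A)=1-P_T(x,A^c)-P_T(x',A)\le1-\frac{c_2}{2N}.\qedhere
\]
\end{proof}

\subsection{Sufficiency of the conditions}

We prove that (c) implies (b). Take $V$ and $C_0$ from Lemma~\ref{l:lyap}, and choose $R$ such that $V\ge8C_0$ outside $B(0,R)$. By Lemma~\ref{l:exact}, there is a time $T_1$ in which every $x\in B(0,R)$ can be steered to $x_*$, by a path $w$ say. By Lemma~\ref{l:cont}, $X_{T_1}$ maps a product of neighbourhoods of $x$ and $w$ into $U_*$. The neighbourhood of $w$ has positive probability by Lemma~\ref{l:supp}. Compactness gives $q>0$ with $P_{T_1}(x,U_*)\ge q$ on $B(0,R)$. With $\epsilon=q\epsilon_*\le1$, Proposition~\ref{p:squeeze} yields
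\begin{equation}\label{doeblin}
\var{P_t(x,\cdot\,)-P_t(x',\cdot\,)}\le1-\epsilon\qquad\text{for }x,x'\in B(0,R),\ t\ge T_1+T.
\end{equation}

We finish with the proof of Harris' theorem given by Hairer and Mattingly~\cite{HM11}. Fix $t_1\ge T_1+T$ with $\e^{-\alpha pt_1}\le\frac12$, let $b=\epsilon/(4C_0)$, and set
\[
\Delta(x,x')=\one_{\{x\ne x'\}}\big(1+b\Sigma\big),\qquad\Sigma=V(x)+V(x').
\]
Let $x\ne x'$. Under a maximal coupling of $P_{t_1}(x,\cdot\,)$ and $P_{t_1}(x',\cdot\,)$, the expectation of $\Delta$ is at most
\[
\var{P_{t_1}(x,\cdot\,)-P_{t_1}(x',\cdot\,)}+\tfrac12b\Sigma+2bC_0.
\]
If both points lie in $B(0,R)$, this is at most $(1-\epsilon/2)\Delta(x,x')$ by~\eqref{doeblin}. Otherwise $\Sigma\ge8C_0$, and it is at most
\[
1+\tfrac34b\Sigma\le\frac{1+6bC_0}{1+8bC_0}\,\Delta(x,x').
\]
Iterating, and using that the total-variation distance does not increase in time, we obtain
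\[
\var{P_t(x,\cdot\,)-P_t(x',\cdot\,)}\le C\e^{-ct}\big(V(x)+V(x')\big).
\]
Integrate this in $x'$ against $P_s(x,\cdot\,)$ and use~\eqref{lyap}. It follows that $P_t(x,\cdot\,)$ is a Cauchy family, and that its limit $\mu\inv$ satisfies $\var{P_t(x,\cdot\,)-\mu\inv}\le C'\e^{-ct}V(x)$. The limit does not depend on $x$, so it is the unique invariant probability measure. Integration against $\mu$ gives~\eqref{mix}.

\subsection{Necessity, and conclusion of the proof of the Main Theorem}

Clearly (b) implies (a), and the last assertion of the theorem is Proposition~\ref{p:K}(iv). It remains to deduce (c) from (a).

For a fixed path $w$, the map $x\mapsto X_t(x,w)$ is a local diffeomorphism on its open domain. Hence $\mathfrak P_t^*$ preserves absolute continuity. By (a) and dominated convergence, $\mathfrak P_t^*\mu\to\mu\inv$ in total variation for every $\mu$. So $\mu\inv$ is absolutely continuous.

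Fix $\hat x\in\supp\mu\inv$. From any $x$, each open neighbourhood of $\hat x$ is reached with positive probability at large times. It is therefore reached by some trajectory, and by a controlled one by Lemma~\ref{l:cont}. This is (C2).

For a subspace $E\subset\R^n$, let $k_E$ be the maximum of $r_E$ over all trajectories starting at $\hat x$. The set
\[
\mathcal O_T=\{w\in\DD_T:(\hat x,w)\text{ is a trajectory and }r_E(\hat x,w)=k_E\}
\]
is open, and it is non-empty for some $T=T_2$. By Lemma~\ref{l:supp}, $q:=\IP\{Y\in\mathcal O_{T_2}\}>0$. By Lemma~\ref{l:concat}(i), $\IP\{Y\in\mathcal O_T\}\ge q$ for all $T\ge T_2$.

Since $\DD_T$ is separable, $\mathcal O_T$ is covered by countably many of the neighbourhoods given by Lemma~\ref{l:rank} with $U=\{\hat x\}$. We obtain open sets $Z_j\subset\R^{k_E}$ and smooth maps $\Gamma_j:Z_j\to\R^d$ such that
\begin{equation}\label{union}
X_T(\hat x,Y)\in\bigcup_j\big(\Gamma_j(Z_j)+B\Pi_EY_T\big)\qquad\text{on the event }\{Y\in\mathcal O_T\}.
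\end{equation}

Suppose that (C3) fails at $\hat x$, and take $E=\R^n$. Then $\Pi_E=0$ and, by Lemma~\ref{l:exact}, $k_E<d$. So the union in~\eqref{union} is a fixed null set.

Suppose that (C3) holds but (N3) fails, and take $E=K$. Then $k_E+\dim K^\perp\le d$ by Proposition~\ref{p:K}, and $\Pi Y_T$ lies almost surely in a null set $N_T\subset K^\perp$. Each set $\Gamma_j(Z_j)+BN_T$ is the image of the null set $Z_j\times N_T$ under a smooth map from a space of dimension at most $d$. It is therefore null in $\R^d$.

In both cases, $P_T(\hat x,\cdot\,)$ gives mass at least $q$ to a Lebesgue-null set for every $T\ge T_2$. As $\mu\inv$ is absolutely continuous, this contradicts (a). The Main Theorem is proved.\qed

\section{Applications and counterexamples}

\subsection{Galerkin approximations and networks of oscillators}

Let $H_N$ be the space of real trigonometric polynomials on the $D$-dimensional torus with frequencies $j\in\Z^D$ satisfying $|j_1|+\dots+|j_D|\le N$, and let $\mathsf P_N$ be the $L^2$-orthogonal projection onto it. For $N\ge1$, $\lambda>0$ and $h\in H_N$, consider
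\begin{equation}\label{galerkin}
\mathrm{d}u=\big(\lambda\Delta u-\mathsf P_N(au^m+g(u))+h\big)\dd t+\mathrm{d}Y,\qquad u\in H_N.
\end{equation}
Here $a>0$, $m\ge3$ is odd, and $g$ is smooth, with $|g(u)|\le C(1+|u|)^{m-1}$ and $g^{(m)}(u)\to0$ as $|u|\to\infty$. It is proved in~\cite[\S4.2]{NR} that, with controls in $H_1$, this system satisfies (C1), satisfies (C2) at every point, and satisfies (C3) at some point. The Main Theorem thus gives the following.

\begin{corollary}
Equation~\eqref{galerkin} has a unique invariant measure and satisfies~\eqref{mix} for every $H_1$-valued L\'evy process $Y$ satisfying \textup{(N1)} and \textup{(N2)}.
\end{corollary}

In $\R^n$, a compound Poisson process satisfies (N1) and (N2) if its jump sizes are the basis vectors $e_1,\dots,e_n$ and one vector $-(b_1,\dots,b_n)$, where the $b_i$ are positive and $1,b_1,\dots,b_n$ are rationally independent. Since $\dim H_1=2D+1$, a noise with $2D+2$ jump sizes makes all the Galerkin approximations exponentially mixing.

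In networks of oscillators, different baths act through independent coordinates of $Y$. If each coordinate satisfies (N1) and (N2) and is non-singular at some time, then so does $Y$. Theorem~\ref{t:sharp}(ii) therefore applies to the networks for which (C1)--(C3) are established in~\cite[\S4.3]{NR}. For independent compound Poisson baths with densities, this is the mixing result whose proof is sketched there. If the potential is analytic, the non-singularity of the baths is not needed.

\subsection{Sharpness of the assumptions on the noise}

We prove Theorem~\ref{t:sharp}. The ``if'' parts follow from the Main Theorem, since a projection of a non-singular law is non-singular. The converses are given by three examples.

To verify (C2), we use the closure $\mathcal A(x)$ of the set reachable from $x$. It contains $\mathcal A(y)$ for each $y\in\mathcal A(x)$. It is also invariant under translation by $\Ran B$, as one sees by applying the control $u/\tau$ for a time $\tau\to0$. Thus a coordinate on which the control acts directly may be moved to any value and frozen there.

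\step{Example 1: \textup{(N1)} is necessary.}
Take $d=n$, $f(x)=-x$ and $B=I$. This system is analytic and satisfies (C1)--(C3) at every point. Its solution is $X_t=\e^{-t}X_0+\Xi_t$, where $\Xi_t=\int_0^t\e^{s-t}\dd Y_s$. Suppose that $\mu$ is invariant and $\var{P_t(0,\cdot\,)-\mu}\le C\e^{-ct}$. Let $\hat\mu$ and $\chi_t$ be the characteristic functions of $\mu$ and $\Xi_t$. Invariance gives $\hat\mu(z)=\hat\mu(\e^{-t}z)\chi_t(z)$, and so
\[
|\hat\mu(z)|\,|1-\hat\mu(\e^{-t}z)|\le|\chi_t(z)|\,|1-\hat\mu(\e^{-t}z)|=|\chi_t(z)-\hat\mu(z)|\le2C\e^{-ct}.
\]
Taking $z$ on a small sphere, we find $|1-\hat\mu(z)|=O(|z|^c)$ near $0$. By the truncation inequality for characteristic functions, $\mu\{|x|>R\}=O(R^{-c})$. Hence $\mu$ has finite moments of all orders $p<c$. So does $\Xi_1=X_1-\e^{-1}X_0$, as one sees by taking the stationary solution. The law of $\Xi_1$ is infinitely divisible, and its L\'evy measure is the image of $\mathrm{d}s\,\nu(\mathrm{d}u)$ under $(s,u)\mapsto\e^{-s}u$, $s\in[0,1]$. Two applications of~\cite[Thm.~25.3]{Sato} give first $\int_{|u|>\e}|u|^p\nu(\mathrm{d}u)<\infty$ and then (N1).

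\step{Example 2: \textup{(N2)} is necessary.}
Suppose that (N1) holds and (N2) fails. By Lemma~\ref{l:supp}, some process $Z_t=\ip l{Y_t}-ct$ with $l\ne0$ is non-decreasing or integer-valued. Take $d=2$, $Bu=(\ip lu,0)$ and $f(v,q)=(-v-c,F(v,q))$, so that~\eqref{sde} reads
\[
\mathrm{d}v=-v\dd t+\mathrm{d}Z,\qquad\dot q=F(v,q).
\]
If $Z$ is non-decreasing, let
\[
F(v,q)=q-q^3+\frac{v\sin v}{1+\e^v}.
\]
For $v\ge0$, the last term has modulus at most $1/\e<3/8$. Hence the two sets $\{v\ge0,\ \pm q\ge\frac12\}$ are invariant. If $Z$ is integer-valued, let
\[
F(v,q)=z-z^3-2\pi v\cos(2\pi v),\qquad z:=q-\sin(2\pi v).
\]
Then $\dot z=z-z^3$ between jumps, and the jumps do not change $z$. Hence the two sets $\{\pm z\ge\frac12\}$ are invariant. In either case, two solutions have mutually singular laws at all times, and there is no mixing.

Both systems are analytic. They satisfy (C1) because $qF(v,q)\le-\frac12q^4+C|vq|+C$. For every $M$, the function $F(v,\cdot\,)$ is positive on $[-M,M]$ for some value of $v$ and negative there for another. Freezing $v$ at these values shows that $\mathcal A(x)=\R^2$ for all $x$, which is (C2) at every point. At a point where $\partial_vF\ne0$, the ranges of $B$ and $Df\,B$ span $\R^2$, and (C3) follows from Lemma~\ref{l:exact}(i). This completes the proof of Theorem~\ref{t:sharp}(i).

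\step{Example 3: A smooth system with $K=\{0\}$.}
Let $\chi:\mathbf C\to[0,1]$ be smooth and supported in $\{|z|<\frac12\}$, with $\chi(0)=1$. Take the product of $n$ copies of the following system on $\R\times\mathbf C$, each with its own scalar control:
\[
\dot v=-v+\zeta,\qquad\dot z=\big(2+\sin v-|z|^2+\mathrm iv\big)z+\chi(z).
\]
Condition (C1) is clear. Let $\hat x$ be the equilibrium whose blocks all equal $(0,\sqrt2)$.

We check (C2) for one block. With $v$ frozen at $1$, the variable $z$ leaves the real axis: otherwise the imaginary part of its equation would force $z\equiv0$, contradicting $\chi(0)=1$. With $v$ then frozen at $0$, we have $\frac{\mathrm d}{\mathrm dt}\operatorname{Im}z=(2-|z|^2)\operatorname{Im}z$. So $z$ leaves the unit disc, after which $|z|\to\sqrt2$. With $v$ frozen at $\pi$, the circle $|z|=\sqrt2$ is rotated uniformly. Hence the block is approximately controllable to $(0,\sqrt2)$. The blocks can be treated one after another, since under the zero control the finished ones stay at equilibrium and the others stay bounded.

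In the coordinates $(v,|z|,\arg z)$ of one block, the vectors $B$, $Df(\hat x)B$ and $Df(\hat x)^2B$ are
\[
(1,0,0),\qquad(-1,\sqrt2,1),\qquad(1,-5\sqrt2,-1).
\]
They are linearly independent. So the constant trajectory at $\hat x$ has $r_{\R^n}=3n$, and (C3) holds.

Finally, the region $\{|z|\ge1\}$ is invariant under all controls, and in it
\[
\frac{\mathrm d}{\mathrm dt}(v+\arg z)=\zeta.
\]
For trajectories starting at $\hat x$, the one-form $\mathrm dv+\mathrm d\arg z$ of the $j$th block therefore vanishes on $D_\zeta S_T(\hat x,\zeta)\xi$ whenever $\xi$ has zero mean. On $Bu$, it takes the value $u_j$. Hence $K=\{0\}$. By the Main Theorem, if (N1) and (N2) hold but every $Y_t$ is singular, this system does not mix. This proves Theorem~\ref{t:sharp}(ii).\qed

\appendix

\section{Absolutely continuous perturbations of a L\'evy process}\label{a:levy}

Let $u\in\UU$ and $\epsilon>0$. An \emph{$\epsilon$-kick of size $u$} is the random function $\kappa:\R\to\R^n$ defined as follows. If $u\in\Ran Q$, then $\kappa(t)=u\min(t^+/\epsilon,1)$. Otherwise, $\kappa=\eta\one_{[0,\infty)}$, where the law of $\eta$ is the normalised restriction of $\nu$ to the ball $B(u,\min(\epsilon,|u|/2))$. As $\epsilon\to0$, we have $|\kappa(\cdot-s)-u\one_{[s,T]}|_*\to0$, uniformly in $\eta$ and in $s$ in compact subsets of $(0,T)$.

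\begin{lemma}\label{l:kick}
Let $Y'\ll Y$, let $\kappa$ be a kick, and let $\tau$ be a random time with a density on $(0,T)$. If these three are independent, then $Y'+\kappa(\cdot-\tau)\ll Y$.
\end{lemma}

\begin{proof}
By Fubini's theorem, it suffices to treat the case where $Y'$ has the law of $Y$. If $u\in\Ran Q$, apply the Cameron--Martin theorem to the Gaussian part of $Y$, for each value of $\tau$. Otherwise, let $\mathsf N$ be the Poisson measure of the jumps on $[0,T]$ and let $D$ be the ball that carries $\eta$. Mecke's formula~\cite[Thm.~4.1]{LP} states that, for measurable $F\ge0$,
\[
\E\int_0^T\!\!\int_DF(\mathsf N+\delta_{(s,u')})\,\nu(\mathrm{d}u')\dd s=\E\big[F(\mathsf N)\,\mathsf N([0,T]\times D)\big].
\]
Hence the law of $\mathsf N+\delta_{(\tau,\eta)}$ is absolutely continuous with respect to that of $\mathsf N$.
\end{proof}

The next lemma is a variant, for our norm, of known support theorems. The role of the integrability subspace $L$ below is taken from~\cite{Si00,Ku21}.

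\begin{lemma}\label{l:supp}
Exactly one of the following holds:
\begin{itemize}
\item[\textup{(i)}] for every $T>0$, the law of $Y$ has support $\DD_T$;
\item[\textup{(ii)}] for some $l\in\R^n\setminus\{0\}$ and $c\in\R$, the process $\ip l{Y_t}-ct$ is almost surely non-decreasing or almost surely integer-valued.
\end{itemize}
Condition \textup{(N2)} is equivalent to \textup{(i)}, and it implies that $\UU$ generates a dense subgroup of $\R^n$.
\end{lemma}

\begin{proof}
Clearly (i) implies (N2), and (N2) excludes (ii). Suppose that $\UU$ lies in a proper closed subgroup. Then $\UU\subset\{\ip lu\in\Z\}$ for some $l\ne0$. In this case $Ql=0$ and $\ip lY$ has integer jumps, so (ii) holds. It remains to show that (ii) holds if the support $\mathcal S$ of $Y$ is not $\DD_T$ for some $T$.

The paths $g$ with $\mathcal S+g\subset\mathcal S$ form a closed additive semigroup $\mathcal H$. If $Y+g$ is a limit in law of processes $Y^{(j)}\ll Y$, then $Y+g\in\mathcal S$ almost surely, and so $g\in\mathcal H$. Set
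\[
H=\{u\in\R^n:u\one_{[s,T]}\in\mathcal H\text{ for all }s\in(0,T)\}.
\]
This is a closed semigroup containing $0$. Since step paths are dense and $\mathcal S\ne\DD_T$, we have $H\ne\R^n$. Lemma~\ref{l:kick}, with $\tau$ uniform on $[s,s+\epsilon]$ and $\epsilon\to0$, shows that $\UU\subset H$.

Let $L$ be the subspace of those $l$ for which $\int_{|u|\le1}|\ip lu|\,\nu(\mathrm{d}u)<\infty$. We claim that $L^\perp\subset H$. Fix $v\in L^\perp$ and $0<s<s+\tau<T$. For $\epsilon\in(0,1)$, consider the vectors $\int\phi(u)u\,\nu(\mathrm{d}u)$, where $|\phi|\le1$ and $\phi$ vanishes near $0$ and outside $B(0,\epsilon)$. They form a convex set with support function
\[
l\mapsto\int_{|u|\le\epsilon}|\ip lu|\,\nu(\mathrm{d}u).
\]
This function is infinite outside $L$, so it dominates $l\mapsto\ip l{v/\tau}$. Hence some admissible $\phi$ satisfies $|\int\phi(u)u\,\nu(\mathrm{d}u)-v/\tau|<\epsilon$.

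Replace the intensity of the jumps by $(1+\one_{[s,s+\tau]}(t)\phi(u))\dd t\,\nu(\mathrm{d}u)$, keeping the old compensator. The intensity changes only on a set of finite measure, so the new process is $\ll Y$. The compensated sum of its jumps of size at most $\epsilon$ equals
\[
\min\big((t-s)^+,\tau\big)\int\phi(u)u\,\nu(\mathrm{d}u)
\]
plus a martingale whose second moment is at most $2T\int_{|u|\le\epsilon}|u|^2\nu(\mathrm{d}u)$. The rest of the process is unchanged. By Doob's inequality, the new process converges in law to $Y+v\min((\cdot-s)^+/\tau,1)$ as $\epsilon\to0$. This ramp thus belongs to $\mathcal H$, and letting $\tau\to0$ proves the claim.

Suppose that $H\subset\{\ip lu\ge0\}$ for some $l\ne0$. Then $l$ is orthogonal to the subspaces $\Ran Q$ and $L^\perp$. So $\ip lY$ has no Gaussian part, and its jumps are non-negative and locally summable. This gives (ii).

Otherwise, $H$ generates $\R^n$ as a convex cone. For $u\in H$, write $-u=\sum\lambda_iu_i$ with $\lambda_i\ge0$ and $u_i\in H$. By Dirichlet's theorem, there are integers $N\ge1$ and $N_i\ge0$ with all the $|N\lambda_i-N_i|$ arbitrarily small. Then $(N-1)u+\sum N_iu_i\in H$ is arbitrarily close to $-u$. So $H$ is a proper closed subgroup containing $\UU$, and (ii) holds by the first paragraph.
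\end{proof}

\begin{lemma}\label{l:Yprime}
Assume \textup{(N2)}, suppose that $\Pi Y_{t_0}$ is non-singular, and let $T\ge3t_0$. For every $w\in\DD_T$ and $\epsilon>0$, there is a process $Y'\ll Y$ such that $|Y'-w|_*<3\epsilon$, the supremum of $|Y'|$ is bounded by a deterministic constant, and $\Pi Y'_T$ has a bounded continuous density on $K^\perp$.
\end{lemma}

\begin{proof}
Write $Y=Y^1+Y^2+Y^3$ in law, where the $Y^j$ are independent copies of $(Y_{t/3})_{t\le T}$. The law of $\Pi Y^j_T$ is non-singular because $T/3\ge t_0$. So its restriction to some Borel set $A$ is non-zero and has a bounded density. By separability, there are $g\in\DD_T$ and $M>0$ such that the events
\[
\Omega_j=\{\Pi Y^j_T\in A,\ |Y^j-g|_*<\epsilon,\ \sup|Y^j|\le M\},\qquad j=1,2,
\]
have positive probability. Alternative (ii) of Lemma~\ref{l:supp} is invariant under a linear change of time, so $Y^3$ has full support. After increasing $M$, the event
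\[
\Omega_3=\{|Y^3-(w-2g)|_*<\epsilon,\ \sup|Y^3|\le M\}
\]
also has positive probability. Let $Y'$ be $Y^1+Y^2+Y^3$ conditioned on $\Omega_1\cap\Omega_2\cap\Omega_3$. The three terms remain independent, and the projected endpoints of the first two have bounded densities. The convolution of two bounded probability densities is bounded and continuous, and it remains so after convolution with any probability measure.
\end{proof}

\section{A covering lemma}

\begin{lemma}\label{l:cover}
Let $\mathcal C\subset\R^k$ be compact, and let $\Phi_0:\mathcal C\to\R^k$ be a continuous injection whose image contains $B(z_0,3r)$. If $\Phi:\mathcal C\to\R^k$ is continuous and $\sup|\Phi-\Phi_0|\le2r$, then $\Phi(\mathcal C)\supset B(z_0,r)$. If $\Phi$ is moreover $L$-Lipschitz, then the image of $\Leb|_{\mathcal C}$ under $\Phi$ dominates $L^{-k}\Leb|_{B(z_0,r)}$.
\end{lemma}

\begin{proof}
For $z\in B(z_0,r)$, the map $y\mapsto z+y-\Phi(\Phi_0^{-1}y)$ sends $B(z_0,3r)$ continuously into itself. By Brouwer's theorem it has a fixed point, which yields a preimage of $z$. For a Borel set $A\subset B(z_0,r)$, we thus have $A=\Phi(\Phi^{-1}A)$, and hence $\Leb(A)\le L^k\Leb(\Phi^{-1}A)$.
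\end{proof}

\begin{thebibliography}{BLMZ15}

\bibitem[AS05]{AS05}
A.~A. Agrachev and A.~V. Sarychev.
\newblock Navier--Stokes equations: controllability by means of low modes forcing.
\newblock {\em J. Math. Fluid Mech.}, 7:108--152, 2005.

\bibitem[BH12]{BH12}
Y.~Bakhtin and T.~Hurth.
\newblock Invariant densities for dynamical systems with random switching.
\newblock {\em Nonlinearity}, 25:2937--2952, 2012.

\bibitem[BHS18]{BHS}
M.~Bena\"im, T.~Hurth, and E.~Strickler.
\newblock A user-friendly condition for exponential ergodicity in randomly switched environments.
\newblock {\em Electron. Commun. Probab.}, 23, 2018. arXiv:1803.03456.

\bibitem[BLMZ15]{BLMZ}
M.~Bena\"im, S.~Le~Borgne, F.~Malrieu, and P.-A. Zitt.
\newblock Qualitative properties of certain piecewise deterministic Markov processes.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 51:1040--1075, 2015.

\bibitem[HM11]{HM11}
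M.~Hairer and J.~C. Mattingly.
\newblock Yet another look at Harris' ergodic theorem for Markov chains.
\newblock In {\em Seminar on Stochastic Analysis, Random Fields and Applications VI}, pages 109--117. Birkh\"auser, 2011.

\bibitem[Kul09]{Ku09}
A.~M. Kulik.
\newblock Exponential ergodicity of the solutions to SDE's with a jump noise.
\newblock {\em Stochastic Process. Appl.}, 119:602--632, 2009.

\bibitem[Kul21]{Ku21}
A.~Kulik.
\newblock Support theorem for L\'evy driven SDEs.
\newblock arXiv:2112.11106, 2021.

\bibitem[LLC17]{LLC}
D.~Li, S.~Liu, and J.~Cui.
\newblock Threshold dynamics and ergodicity of an SIRS epidemic model with Markovian switching.
\newblock {\em J. Differential Equations}, 263:8873--8915, 2017.

\bibitem[LP18]{LP}
G.~Last and M.~Penrose.
\newblock {\em Lectures on the Poisson process}.
\newblock Cambridge University Press, 2018.

\bibitem[MNR24]{MNR24}
L.~Mertz, V.~Nersesyan, and M.~Rissel.
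\newblock Exponential mixing of constrained random dynamical systems via controllability conditions.
\newblock arXiv:2403.16058, 2024.

\bibitem[MNR26]{MNR26}
L.~Mertz, V.~Nersesyan, and M.~Rissel.
\newblock Controllability and exponential mixing in singular interacting particle systems.
\newblock arXiv:2607.08435, 2026.

\bibitem[NR19]{NR}
V.~Nersesyan and R.~Raqu\'epas.
\newblock Exponential mixing under controllability conditions for SDEs driven by a degenerate Poisson noise.
\newblock arXiv:1903.08089, 2019.

\bibitem[NS06]{NS06}
I.~Nourdin and T.~Simon.
\newblock On the absolute continuity of L\'evy processes with drift.
\newblock {\em Ann. Probab.}, 34:1035--1051, 2006.

\bibitem[PZ17]{PZ17}
X.~Peng and R.~Zhang.
\newblock Exponential mixing for SDEs under the total variation.
\newblock arXiv:1710.07902, 2017.

\bibitem[Raq19]{Ra19}
R.~Raqu\'epas.
\newblock A note on Harris' ergodic theorem, controllability and perturbations of harmonic networks.
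\newblock {\em Ann. Henri Poincar\'e}, 20:605--629, 2019.

\bibitem[Sat99]{Sato}
K.~Sato.
\newblock {\em L\'evy processes and infinitely divisible distributions}.
\newblock Cambridge University Press, 1999.

\bibitem[Shi17]{Sh17}
A.~Shirikyan.
\newblock Controllability implies mixing. I. Convergence in the total variation metric.
\newblock {\em Uspekhi Mat. Nauk}, 72(5):165--180, 2017.

\bibitem[Sim00]{Si00}
T.~Simon.
\newblock Support theorem for jump processes.
\newblock {\em Stochastic Process. Appl.}, 89:1--30, 2000.

\bibitem[Sim11]{Si11}
T.~Simon.
\newblock On the absolute continuity of multidimensional Ornstein--Uhlenbeck processes.
\newblock {\em Probab. Theory Related Fields}, 151:173--190, 2011.

\bibitem[SJ72]{SJ72}
H.~J. Sussmann and V.~Jurdjevic.
\newblock Controllability of nonlinear systems.
\newblock {\em J. Differential Equations}, 12:95--116, 1972.

\end{thebibliography}

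\end{document}
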